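\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[A short proof of Xu's criterion]{A short proof of Xu's criterion for
Weyl invariants on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Directed multigraphs encode polynomials in the partial derivatives of a K\"ahler
metric. H.~Xu characterized, by their coefficients, the linear combinations of
graphs that do not depend on the coordinates. We obtain both directions of his
criterion from one variation formula, whose proof is an application of the
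Leibniz rule. The argument covers differential operators at the same time, and
Xu's tree formulae, on which the original proof rests, follow as corollaries.
\end{abstract}

\maketitle

\section{Introduction}

In holomorphic coordinates a K\"ahler metric has the form
$g_{a\bar b}=\partial_a\partial_{\bar b}\Phi$. A complete contraction of partial
derivatives of $\Phi$ is therefore described by a directed graph, with a vertex
for each factor and an edge for each contracted pair of indices. Sums of such
graphs occur in the expansion of the Bergman kernel \cite{Xu1} and in formulae for
star products \cite{Gam,RT}. A single graph usually depends on the coordinates,
and one would like to recognize the sums that do not.

Xu \cite[Cor.~3.6 and 4.7]{Xu} solved this problem, both for scalars and for
differential operators. After a sign and the order of the automorphism group are
factored out, the coefficient of a graph must depend only on its stabilization,
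a smaller graph obtained by contracting certain edges. His proof begins with a
formula for covariant tensors as signed sums of trees \cite[Thm.~2.5]{Xu},
outlined earlier in \cite{Xu1}. To establish it, he applies a finite change of
coordinates, expands all the vertices of each tree by the higher chain rule, and
cancels the non-tensorial terms by a case analysis. He then substitutes trees for
the vertices of a stable graph, counts orbits, and compares invariants in normal
coordinates. We know of no other proof of the criterion. Related tree formulae
are due to Xu and Yau \cite{XY} (see the account in \cite[\S2]{LX}), and Liu and
Xu \cite{LX} applied the criterion to powers of the Laplacian.

In Theorem \ref{main} we prove the criterion directly, with no use of tree
expansions, the higher chain rule or normal coordinates. Under an infinitesimal
change of coordinates the vertices vary one at a time, and each resulting term
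has at most two sources: a graph $H$ and its contraction $H/e$ along one edge.
Its coefficient is thus a multiple of $c(H)-c(H/e)$, where $c$ is the normalized
coefficient. This is Proposition \ref{var}, from which necessity and sufficiency
are both read off. The proof allows any number of function arguments, does not
assume the graphs to be stabilizable, and gives an explicit dimension in which
invariance can be tested. In Corollaries \ref{graphs} and \ref{trees} we deduce
Xu's graph and tree formulae. We do not revisit his applications to composition
of operators and to star products.

The general method is not new. Testing naturality on the Lie algebra of a jet
group is classical \cite{KMS}. Markl \cite{Mar}, building on ideas of Kontsevich
and Merkulov, expressed this test as the differential of a graph complex and used
it to classify operators on vector fields and connections. Proposition \ref{var}
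computes the analogous differential for K\"ahler potentials. Separating graphs in
large dimension by giving their edges distinct indices is also standard
(cf.~\cite{Mar2}). The graph-theoretic setting and the cancellation between
graphs differing by a contractible edge come from \cite{Xu}, and Lemma \ref{thin}
is a variant of \cite[Lem.~2.3 and 3.1]{Xu}. No result of these works is assumed
below.

\section{Thin edges in semistable graphs}

Fix $r\geq0$. By a \emph{graph} $H$ we mean a finite directed graph, possibly
with loops and parallel edges, in which $r$ \emph{distinguished} vertices carry
the labels $f_1,\dots,f_r$. The other vertices are \emph{ordinary}, and $V(H)$
comprises both kinds. Isomorphisms act on vertices and on edges, and respect the
labels. The graphs and pointed graphs of \cite{Xu} are the cases $r=0$ and $r=1$.

Write $\deg^-$ and $\deg^+$ for the indegree and outdegree. We call $H$
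\emph{semistable} if $\deg^\pm v\geq1$ and $\deg^-v+\deg^+v\geq3$ at every
ordinary vertex $v$, and \emph{stable} if $\deg^\pm v\geq2$ at every such vertex.
The \emph{weight} $w(H)$ is the number of edges minus the number of ordinary
vertices. A semistable graph has at most $\frac23|E(H)|$ ordinary vertices, so
\begin{equation}\label{bound}
|E(H)|\leq 3w(H).
\end{equation}
In particular there are finitely many semistable graphs of each weight.

Let $\Phi$ be a K\"ahler potential and $f_1,\dots,f_r$ smooth complex functions on
an open subset of $\mathbb C^n$. For lists of indices $A,B$ put
$F_{A\bar B}=\partial_A\partial_{\bar B}F$, and let $(g^{a\bar b})$ be the inverse
of $(g_{a\bar b})=(\Phi_{a\bar b})$. Repeated indices are summed. Give each edge
$e$ two indices $a_e,b_e$. We use the letter $H$ also for the function
\begin{equation}\label{value}
H=\prod_{e\in E(H)}g^{a_e\bar b_e}\prod_{v\in V(H)}F^v_{A(v)\bar B(v)},
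\end{equation}
where $A(v)$ lists the $a_e$ with $e$ leaving $v$, $B(v)$ lists the $b_e$ with $e$
entering $v$, and $F^v$ is $\Phi$ if $v$ is ordinary and the label of $v$
otherwise. A linear combination $P$ of semistable graphs is \emph{invariant in
dimension $n$} if
$$P(\Phi\circ\phi,f_1\circ\phi,\dots,f_r\circ\phi)=P(\Phi,f_1,\dots,f_r)\circ\phi$$
for all such data and all local biholomorphisms $\phi$. If this holds for every
$n$, then $P$ is a \emph{Weyl invariant} (for $r=1$, a \emph{covariant
differential operator}).

\begin{definition}
An edge $e=uv$ of a semistable graph $H$ is \emph{head-thin} if $v$ is ordinary
and $\deg^-v=1$, and \emph{tail-thin} if $u$ is ordinary and $\deg^+u=1$. In either
case it is \emph{thin}. A thin edge other than a loop is \emph{contractible}. Its
contraction $H/e$ is formed by deleting $e$ and merging $u$ with $v$, keeping the
label if one of them has a label. If successive contractions of contractible
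edges lead from $H$ to a stable graph, we call $H$ \emph{stabilizable} and that
graph its \emph{stabilization} $H^s$.
\end{definition}

\begin{lemma}\label{thin}
Let $H$ be a semistable graph.

(i) If $e$ is contractible, then $H/e$ is semistable of the same weight, and the
merged vertex has total degree at least $2$. The thin edges of $H/e$ are the thin
edges of $H$ other than $e$.

(ii) $H$ is stabilizable if and only if its thin edges, with directions ignored,
form a forest. In that case $H^s$ is obtained by contracting all of them.
\end{lemma}

\begin{proof}
(i) Reversing all arrows if necessary, assume that $e=uv$ is head-thin, so that
$\deg^+v\geq2$. The merged vertex $p$ is ordinary exactly when $u$ is, it has the
same incoming edges as $u$, and
$$\deg^+p=\deg^+u+\deg^+v-1>\deg^+u\geq1.$$
This gives the first assertion and shows that head-thinness of the remaining
edges is unchanged. An edge $e'\neq e$ leaving $u$ or $v$ shares its tail with
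another edge both in $H$ and in $H/e$, so tail-thinness is unchanged too.

(ii) A semistable graph is stable exactly when it has no thin edge. By (i), a
stabilizing sequence must contract precisely the thin edges of $H$. This is
possible if and only if none of them is or becomes a loop, that is, if and only
if they form a forest.
\end{proof}

\section{Variation of graphs and Weyl invariants}

Let $c$ be a complex function on the isomorphism classes of semistable graphs,
vanishing in weights greater than $k$. Every finite linear combination of
semistable graphs has, for some such $c$ and $k$, the form
\begin{equation}\label{Pc}
P_c=\sum_H\frac{(-1)^{|V(H)|}}{|\Aut H|}\,c(H)\,H.
\end{equation}
We adopt the convention that
$$c(H/e)=0\quad\text{when $e$ is a loop}.$$

Let $X=X^p\partial_p$ be a holomorphic vector field near $0\in\mathbb C^n$ with
$X^p=O(|z|^2)$. The value of $P_c$ at the origin is a function of the derivatives
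at $0$ of $F=\Phi,f_1,\dots,f_r$. Denote by $\delta_X$ and $\bar\delta_X$ the
derivations given on these variables by
$$\delta_XF_{A\bar B}=(XF)_{A\bar B},\qquad
\bar\delta_XF_{A\bar B}=(\bar XF)_{A\bar B}.$$
In this section all graphs are evaluated at the origin.

\begin{lemma}\label{inf}
$P_c$ is invariant in dimension $n$ if and only if
$\delta_XP_c=\bar\delta_XP_c=0$ for all $X,\Phi,f_1,\dots,f_r$ as above.
\end{lemma}

\begin{proof}
The complete contraction \eqref{value} is invariant under affine maps. So it is
enough to consider maps $\phi(z)=z+\xi(z)$ with $\xi=O(|z|^2)$, and to compare
values at $0$. Each $\phi_t(z)=z+t\xi(z)$, $t\in\mathbb R$, is biholomorphic near
$0$, and
$$\partial_t(F\circ\phi_t)=(X_t+\bar X_t)(F\circ\phi_t),\qquad
X_t=(d\phi_t)^{-1}\xi=O(|z|^2).$$
Hence the $t$-derivative of $P_c(\Phi\circ\phi_t,f_1\circ\phi_t,\dots)$ is
$(\delta_{X_t}+\bar\delta_{X_t})P_c$, evaluated on the same data. Since
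$X_0=\xi$ is arbitrary, invariance is equivalent to the identical vanishing of
$(\delta_X+\bar\delta_X)P_c$. Replacing $X$ by $\sqrt{-1}X$ separates the two
summands.
\end{proof}

Put $Y_{S\bar q}=g_{p\bar q}(0)\,\partial_SX^p(0)$ for $|S|\geq2$. The head of a
head-thin edge $e$ contributes to \eqref{value} a factor of the form
$\Phi_{S\bar q}$. Let $H_e$ be the result of replacing this factor by
$Y_{S\bar q}$.

\begin{proposition}\label{var}
In every dimension,
\begin{equation}\label{key}
\delta_XP_c=\sum_H\frac{(-1)^{|V(H)|}}{|\Aut H|}
\sum_{e\ \text{\rm head-thin}}\bigl(c(H)-c(H/e)\bigr)\,H_e.
\end{equation}
Reversing arrows and exchanging barred with unbarred indices gives the
corresponding formula for $\bar\delta_XP_c$, a sum over tail-thin edges.
\end{proposition}

\begin{proof}
As $X$ is holomorphic and vanishes to second order, the Leibniz rule gives
\begin{equation}\label{leibniz}
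\delta_XF_{A\bar B}=\sum_{S\subseteq A,\ |S|\geq2}
F_{p(A\setminus S)\bar B}\;g^{p\bar q}\;Y_{S\bar q},
\end{equation}
where $S$ runs over sets of positions in the list $A$. In particular
$\delta_Xg_{a\bar b}=0$, and hence $\delta_Xg^{a\bar b}=0$. So $\delta_XH$ has one
term for each vertex $u$ and each set $S$ of at least two edges leaving $u$.
These terms are of two kinds.

Suppose first that $u$ is ordinary, that just one edge $e$ enters $u$, and that
$S$ consists of all edges leaving $u$. Then the summand in \eqref{leibniz} is
$g_{p\bar b}g^{p\bar q}Y_{S\bar q}=Y_{S\bar b}$, so the term is $H_e$. Every
head-thin edge arises once in this way. These terms give the part of \eqref{key}
containing $c(H)$.

For any other pair $(u,S)$, form a graph $H'$ by adding an ordinary vertex $v$
and an edge $e=uv$, and moving the tails of the edges in $S$ from $u$ to $v$. This
graph is semistable, because the pairs of the first kind are exactly those for
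which $u$ would be left as an ordinary vertex of total degree $2$. By
\eqref{leibniz} the term is $H'_e$. Conversely, a semistable $H'$ with a head-thin
edge $e$ that is not a loop determines a triple $(H,u,S)$ of this second kind:
$H=H'/e$, the vertex $u$ is the merged one, and $S$ is the set of edges leaving the
head of $e$.

To count these terms, number the edges. Let $\mathcal L_N$ be the set of
semistable graphs with edge set $\{1,\dots,N\}$, up to isomorphisms fixing each
edge. An automorphism fixing all edges is trivial, so a graph $H$ with $N$ edges
occurs $N!/|\Aut H|$ times in $\mathcal L_N$. Thus $\sum_H1/|\Aut H|$ may be
replaced by $\sum_N\frac1{N!}\sum_{H\in\mathcal L_N}$. Our construction is a
bijection from the triples of the second kind with $H\in\mathcal L_N$ to the
graphs $H'\in\mathcal L_{N+1}$ in which $e=N+1$ is head-thin and not a loop.
Allowing $e$ to have any of the $N+1$ numbers multiplies the sum by $N+1$. The
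terms of the second kind therefore contribute
$$\sum_N\frac1{(N+1)!}\sum_{H'\in\mathcal L_{N+1}}\;\sum_{e\ \text{head-thin}}
(-1)^{|V(H')|-1}c(H'/e)\,H'_e,$$
which is the rest of \eqref{key}.
\end{proof}

\begin{theorem}\label{main}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $P_c$ is invariant in every dimension.
\item[(b)] $P_c$ is invariant in some dimension $n\geq3k$.
\item[(c)] $c(H)=c(H/e)$ for every semistable $H$ and every thin edge $e$ of $H$.
\item[(d)] $c(H)=c(H^s)$ if $H$ is stabilizable, and $c(H)=0$ otherwise.
\end{enumerate}
In particular, a combination \eqref{Pc} of stabilizable graphs is a Weyl invariant
precisely when $c$ takes equal values on graphs with the same stabilization.
\end{theorem}

For $r=0$ and $r=1$, the last assertion is Xu's criterion
\cite[Cor.~3.6 and 4.7]{Xu}.

\begin{proof}
Proposition \ref{var} and Lemma \ref{inf} give (c)$\Rightarrow$(a), and
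(a)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(c). Take $g_{a\bar b}(0)=\delta_{ab}$. Each $H'_{e'}$ in
\eqref{key} is then a sum of monomials, one for each map
$E(H')\to\{1,\dots,n\}$, in the variables $Y_{S\bar q}$, $(f_i)_{A\bar B}$ and the
$\Phi_{A\bar B}$ of order at least $3$. By choosing $X$, $f_i$ and $\Phi$ to be
polynomials, we can give these variables arbitrary values subject only to
$\Phi_{B\bar A}=\overline{\Phi_{A\bar B}}$. This condition defines a real form of
the complex space of the $\Phi$-variables, on which no nonzero polynomial vanishes
identically. So by Lemma \ref{inf} the right side of \eqref{key} is the zero
polynomial.

Let $e$ be a head-thin edge of $H$. We may assume $w(H)\leq k$, since otherwise
$c(H)=c(H/e)=0$. By \eqref{bound} we can number the edges of $H$ as $1,\dots,N$
with $N\leq n$. Let $\mu$ be the corresponding monomial of $H_e$. Each of
$1,\dots,N$ occurs in $\mu$ once barred and once unbarred. Hence any map that
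produces $\mu$ in some $H'_{e'}$ is a bijection $E(H')\to\{1,\dots,N\}$. The
factors of $\mu$ then list the vertices of $H'$, with their labels and their
outgoing and incoming edges, and the barred index of $Y$ identifies $e'$. Thus
$(H',e')\cong(H,e)$. The coefficient of $\mu$ in \eqref{key} is therefore a
nonzero multiple of $c(H)-c(H/e)$, and this difference must vanish. For tail-thin
edges, use $\bar\delta_X$.

(c)$\Rightarrow$(d). Contractions do not change $c$, which settles the
stabilizable case. If $H$ is not stabilizable, contract until no contractible edge
is left. The resulting graph is not stable, so it has a thin edge. That edge is a
loop, and (c) gives $c(H)=0$.

(d)$\Rightarrow$(c). Apply Lemma \ref{thin}. If $e$ is a thin loop, then $H$ is
not stabilizable and $c(H)=0$. If $e$ is contractible, then either $H$ and $H/e$
have the same stabilization or neither is stabilizable.
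\end{proof}

\begin{example}
For $r=0$ there are three semistable graphs of weight $1$. When
$g_{a\bar b}(0)=\delta_{ab}$, their values are
$$G=\Phi_{ij\bar i\bar j},\qquad
\Theta=\Phi_{ij\bar p}\Phi_{p\bar i\bar j},\qquad
\Delta=\Phi_{ij\bar i}\Phi_{p\bar j\bar p}.$$
Here $\Theta^s=G$, while $\Delta$ has thin loops. We have
$P_c=-\frac12c(G)G+\frac12c(\Theta)\Theta+c(\Delta)\Delta$ and
$$\delta_XP_c=\tfrac12\bigl(c(\Theta)-c(G)\bigr)Y_{ij\bar p}\Phi_{p\bar i\bar j}
+c(\Delta)\,Y_{ij\bar i}\Phi_{p\bar j\bar p}.$$
So the Weyl invariants of weight $1$ are the multiples of the scalar curvature
$\Theta-G$.
\end{example}

\begin{remark}
Necessity in Xu's criterion is a statement about universal polynomials, and some
lower bound on $n$ in (b) is unavoidable. For $n=1$, all stable graphs with $r=0$,
two vertices and four edges have the same value. The difference of two of them is
then invariant, although it violates (d). Corollary \ref{graphs} states what
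remains true in small dimensions.
\end{remark}

\section{Covariant tensors and contractible trees}

To state Xu's explicit formulae we need normal coordinates. By Bochner \cite{Boc},
for each point and each $L$ there are holomorphic coordinates centered at that
point in which $g_{a\bar b}(0)=\delta_{ab}$ and
$\Phi_{A\bar b}(0)=\Phi_{a\bar B}(0)=0$ for $2\leq|A|,|B|\leq L$. We always take
$L$ sufficiently large. Every graph with a thin edge vanishes at the center of
such coordinates.

If $Q$ is a stable graph or a partial derivative, there is at most one invariant
or covariant tensor that agrees with $Q$ at the center of every normal coordinate
system. As in \cite{Xu}, it is denoted by $D(Q)$. The next two corollaries prove
its existence and recover \cite[Thms.~3.5 and 4.6]{Xu} and
\cite[Thms.~2.5 and 4.3]{Xu} respectively.

\begin{corollary}\label{graphs}
For every stable graph $G$,
\begin{equation}\label{DG}
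D(G)=\sum_{H:\ H^s\cong G}(-1)^{|V(H)|-|V(G)|}\,\frac{|\Aut G|}{|\Aut H|}\,H.
\end{equation}
If $P_c$ is invariant in a given dimension $n$, then in that dimension it equals
$P_{c'}$, where $c'$ satisfies condition (d) of Theorem \ref{main} and agrees with
$c$ on stable graphs.
\end{corollary}

\begin{proof}
The sum is invariant by Theorem \ref{main}, and $G$ is its only term without a
thin edge. Likewise $P_c-P_{c'}$ is invariant in dimension $n$ and vanishes at the
center of normal coordinates, so it is zero.
\end{proof}

\begin{definition}
Consider directed trees with outgoing legs $a_1,\dots,a_l$ and incoming legs
$\bar b_1,\dots,\bar b_m$ attached to their vertices. Legs count towards the
degrees but are not edges. The value of such a tree is given by \eqref{value},
with the indices of the legs left free. The tree is \emph{contractible} if it is
semistable and each of its edges is thin. Let $\mathscr T_\Phi$ be the set of
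contractible trees with no distinguished vertex, and $\mathscr T_f$ the set of
those with one, labeled $f$.
\end{definition}

\begin{corollary}\label{trees}
Let $F=\Phi$ and $l,m\geq2$, or let $F=f$ and $l,m\geq0$. Then
\begin{equation}\label{DT}
D(F_{a_1\cdots a_l\bar b_1\cdots\bar b_m})
=\sum_{T\in\mathscr T_F}(-1)^{|V(T)|-1}\,T.
\end{equation}
\end{corollary}

\begin{proof}
Turn each tree $T$ into a graph $\widehat T$ by capping every leg with its own new
distinguished vertex. The one-vertex tree gives a stable graph $G$. By Lemma
\ref{thin} the edges of any $T\in\mathscr T_F$ can be contracted in turn, so
$\widehat T^s=G$. Conversely, if $H^s=G$, each vertex of $G$ comes from a tree of
thin edges in $H$. For a cap this tree is a single vertex, since a merged vertex
has degree at least $2$. Hence $H=\widehat T$ for a unique $T\in\mathscr T_F$.

All leaves of $\widehat T$ are distinguished, so $\Aut\widehat T$ is trivial. By
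\eqref{DG}, the sum $\sum_T(-1)^{|V(T)|-1}\widehat T$ is invariant. This sum is the
right side of \eqref{DT} contracted with the vectors $g^{a\bar b}h_{\bar b}$ and
$g^{a\bar b}h_a$, where $h$ runs over the functions at the caps. At a given point
these are arbitrary vectors of types $(1,0)$ and $(0,1)$. The right side of
\eqref{DT} is therefore a covariant tensor. At the center of normal coordinates
only the one-vertex tree contributes to it.
\end{proof}

\end{document}
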